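\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{\mathcal{C}}
\renewcommand\div{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\vis}{vis}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary estimates for minimal M\"obius bands and annuli]{Total curvature and visual length estimates for the boundaries of minimal M\"obius bands and annuli}
\author{Claude}
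\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a curve in $\R^n$ which bounds a minimal M\"obius band has total curvature at least $2\sqrt3\,\pi$, in any codimension. The best earlier bound, due to White, was $3\pi$ and applied in $\R^3$. Our estimate comes from a lower bound for the visual length of the boundary. For minimal annuli we find the optimal bound of this kind, which is attained by the critical catenoid.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the way in which the boundary of a minimal surface restricts its topology. Let $\Gamma\subset\R^n$ be a smooth simple closed curve with total curvature $\tc(\Gamma)$. The least possible value, $\tc(\Gamma)=2\pi$, occurs for convex plane curves, and these bound only a flat disk. Nitsche \cite{Ni73} showed that a curve in $\R^3$ with $\tc(\Gamma)<4\pi$ bounds just one minimal disk. Ekholm, White and Wienholtz \cite{EWW02} showed that if $\tc(\Gamma)<4\pi$, then every minimal surface bounded by $\Gamma$ is embedded, in any codimension. They also discovered that such a surface can be a M\"obius band, and conjectured that no other topological type occurs besides the disk. This raises the question of how much boundary curvature a minimal M\"obius band must have.

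The strongest result we know of was obtained by White, using mean curvature flow of hypersurfaces.

\begin{theorem}[\cite{Wh22}]\label{white}
If a smooth simple closed curve $\Gamma\subset\R^3$ bounds a minimal surface which is not a disk, then $\tc(\Gamma)>3\pi$.
\end{theorem}

We are not aware of any comparable estimate for $n\ge4$. For M\"obius bands, we will raise the constant and remove the restriction on the codimension:

\begin{theorem}\label{total-curvature}
If a smooth simple closed curve $\Gamma\subset\R^n$ bounds a minimal M\"obius band, then
\[
\tc(\Gamma)\ge 2\sqrt3\,\pi\approx 3.464\,\pi .
\]
\end{theorem}

In fact we estimate a smaller quantity. For $p\notin\Gamma$, let $\vis(\Gamma,p)$ be the length of the radial projection of $\Gamma$ to the unit sphere about $p$. The \emph{visual length} of $\Gamma$ is
\[
\vis(\Gamma):=\sup_{p\in\R^n\setminus\Gamma}\vis(\Gamma,p).
\]
One always has $\vis(\Gamma)\le\tc(\Gamma)$ \cite[Theorem 1.1]{EWW02}, so Theorem \ref{total-curvature} is contained in the following.

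\begin{theorem}\label{mobius}
If a smooth simple closed curve $\Gamma\subset\R^n$ bounds a minimal M\"obius band, then $\vis(\Gamma)\ge2\sqrt3\,\pi$.
\end{theorem}

The same argument applies to annuli, where it gives the optimal constant. Let $T_0\approx1.1997$ be the positive solution of $T\tanh T=1$.

\begin{theorem}\label{annulus}
If the union $\Gamma\subset\R^n$ of two disjoint smooth simple closed curves bounds a minimal annulus, then
\[
\vis(\Gamma)\ge\frac{4\pi}{T_0}\approx3.334\,\pi .
\]
Equality holds for the boundary of the critical catenoid.
\end{theorem}

Theorem \ref{annulus} is a sharp non-existence criterion for the Douglas problem. The critical catenoid is also extremal in the criterion of Osserman and Schiffer \cite{OS75}, which concerns curves in $\R^3$ lying in opposite halves of a cone.

We do not determine the least total curvature of the boundary of a minimal M\"obius band. For $n\ge4$, Theorem \ref{total-curvature} and an explicit example place it between $2\sqrt3\,\pi$ and $2\sqrt{11/3}\,\pi\approx3.830\,\pi$ (see Section \ref{sec:examples}). Also, unlike Theorem \ref{white}, our results do not cover other topological types (see Section \ref{sec:other}).

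Our argument has some resemblance to the vector field method for the prescribed point problem, due to Brendle and Hung \cite{BH17} and developed in constant curvature by Naff and Zhu \cite{NZ22}. There one applies the divergence theorem to a radial field with a pole. When the pole is off-centre the radial field alone does not give a sharp estimate, and it is corrected by a Killing field which is described in coordinates about an axis. In our problem the pole is free. The radial field bounds the area ratios about any pole by $\vis(\Gamma)$; this is the extended monotonicity formula of \cite{Gr83,EWW02}. To bound an area ratio from below, we choose the radius at which the ball cuts out a band of one particular conformal type. On this band we use the Steklov inequality behind the critical catenoid and the critical M\"obius band of Fraser and Schoen \cite{FS11,FS16}. The only error is a translation vector, and we try to remove it by moving the pole, in the spirit of Hersch \cite{He70} and Li and Yau \cite{LY82}.

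The main difficulty is that the pole may be driven onto $\Gamma$, where the cone over $\Gamma$ jumps and the translation cannot be removed. It is here that we need a correction. We pass to coordinates about the tangent line of $\Gamma$, fold the surface onto a plane, and flow by a conformal Killing field of the disk. Folding has been used for eigenvalue estimates by Nadirashvili \cite{Na02} and by Girouard, Nadirashvili and Polterovich \cite{GNP09}.

In Section \ref{sec:prelim} we collect preliminaries and construct the band associated to a pole. Section \ref{sec:proof} proves the inequalities in Theorems \ref{mobius} and \ref{annulus}. Section \ref{sec:examples} treats the two model surfaces, including the equality in Theorem \ref{annulus}, and Section \ref{sec:other} discusses other topological types.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\Cyl=\R\times(\R/2\pi\mathbb Z)$ with coordinates $(t,\theta)$, let $\Cyl_T=\{|t|<T\}$, and let $\iota(t,\theta)=(-t,\theta+\pi)$. A minimal annulus is a smooth conformal harmonic map $X:\overline{\Cyl_L}\to\R^n$, for some $L>0$, which is an immersion near the boundary. If $X\circ\iota=X$, we regard $X$ as a minimal M\"obius band. We treat the two cases together, with the following conventions:
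\[
\begin{array}{l|ccccc}
 & \Sigma & \hat\Sigma & \mathbb B & T_* & \Lambda\\ \hline
\text{annulus} & \overline{\Cyl_L} & \Cyl & \Cyl_{T_*} & T_0 & 4\pi/T_0\\
\text{M\"obius band} & \overline{\Cyl_L}/\iota & \Cyl/\iota & \Cyl_{T_*}/\iota & \tanh^{-1}(1/\sqrt3) & 2\sqrt3\,\pi
\end{array}
\]
We assume that $X$ embeds $\pr\Sigma$ onto $\Gamma$. Self-intersections and interior branch points are allowed; the latter are finite in number. (In Theorem \ref{total-curvature} boundary branch points are not an issue, since by \cite{EWW02} there are none when $\tc(\Gamma)<4\pi$.) A loop is \emph{essential} if it is not contractible in $\hat\Sigma$. We write $\mu(\phi)$ for the integral of a function $\phi$ against a measure $\mu$.

\subsection{Visual length}
By Crofton's formula, $\vis(\Gamma,p)/\pi$ is the expected number of points in which $\Gamma$ meets a uniformly random hyperplane through $p$. It will be convenient to place the pole in $\R^{n+1}\supset\R^n\times\{0\}$, and this costs nothing:

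\begin{lemma}\label{lem:lift}
If $P=(p,-\varepsilon)\in\R^{n+1}$ with $\varepsilon\ne0$, then $\vis(\Gamma,P)\le\vis(\Gamma)$.
\end{lemma}

\begin{proof}
Let $G,G'\in\R^n$ and $g\in\R$ be independent standard Gaussians. The hyperplane through $P$ with normal $(G',g)$ meets $\R^n$ in a hyperplane whose unit normal is uniform, and whose signed distance from $p$ is independent of this normal and distributed as $\varepsilon g/|G'|$. A uniformly random hyperplane of $\R^n$ through the random point $q=p+\varepsilon G/|G'|$ has the same law. Hence $\vis(\Gamma,P)$ is the expectation of $\vis(\Gamma,q)$.
\end{proof}

\subsection{The Steklov inequality}
Let $\mu_*$ be the probability measure on $\pr\mathbb B$ proportional to $d\theta$. The following computation may be found in \cite{FS11,FS16}.

\begin{lemma}\label{lem:steklov}
Every $\phi\in W^{1,2}(\mathbb B)$ satisfies $\int_{\mathbb B}|\nabla\phi|^2\ge\Lambda\big(\mu_*(\phi^2)-\mu_*(\phi)^2\big)$.
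\end{lemma}

\begin{proof}
By separation of variables, the nonzero Steklov eigenvalues of $\Cyl_T$ are $1/T$, $j\tanh(jT)$ and $j\coth(jT)$ for $j\ge1$. At $T=T_0$ the least is $1/T_0$, and the boundary has length $4\pi$. On $\iota$-invariant functions there remain only $j\coth(jT)$ for odd $j$ and $j\tanh(jT)$ for even $j$. When $\tanh T=1/\sqrt3$ the least of these is $\coth T=2\tanh 2T=\sqrt3$, and the boundary of the quotient has length $2\pi$.
\end{proof}

\subsection{The classical area estimate}
Fix $\varepsilon>0$ and a pole $P=(p,-\varepsilon)$. We attach to $\Sigma$ the exterior cone over $\Gamma$, by defining $Y:\hat\Sigma\to\R^{n+1}$ as
\[
Y(t,\theta)=\begin{cases}X(t,\theta)-P,& |t|\le L,\\ e^{|t|-L}\big(X(\pm L,\theta)-P\big),& \pm t\ge L.\end{cases}
\]
Set $r=|Y|$ and $u=Y/r$. Since $\varepsilon>0$, the cone is immersed. Gradients and integrals on $\hat\Sigma$ refer to the metric induced by $Y$, so that $|\nabla Y|^2=2$. Along $\Gamma$, a prime denotes the derivative in arclength $s$; thus $\vis(\Gamma,P)=\int_\Gamma|u'|\,ds$.

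\begin{proposition}[\cite{Gr83,EWW02}]\label{prop:area}
For every $\lambda>0$ we have $2\lambda^{-2}\,|\{r<\lambda\}|\le\vis(\Gamma)$.
\end{proposition}

\begin{proof}
Consider the Lipschitz vector field $W=Y/\max(r,\lambda)^2$ along $\Sigma$. Its divergence is $2\lambda^{-2}$ where $r<\lambda$, and is $2r^{-4}|Y^\perp|^2\ge0$ where $r>\lambda$. The outward conormal $\nu$ is orthogonal to $\Gamma$, so $\langle Y,\nu\rangle\le r^2|u'|$. As $\Sigma$ is minimal, the divergence theorem gives
\[
\frac2{\lambda^2}|\Sigma\cap\{r<\lambda\}|\le\int_\Gamma\min\Big(\frac{r^2}{\lambda^2},1\Big)|u'|\,ds .
\]
The part of the cone in $\{r<\lambda\}$ has area $\frac12\int_\Gamma(\lambda^2-r^2)_+|u'|\,ds$. Adding the two contributions gives $2\lambda^{-2}|\{r<\lambda\}|\le\vis(\Gamma,P)$, and Lemma \ref{lem:lift} applies.
\end{proof}

\subsection{The critical band}
We now choose the radius. Conformal notions on $\hat\Sigma$ refer to the metric induced by $Y$.

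\begin{lemma}\label{lem:band}
Fix $\varepsilon>0$. For each $p\in\R^n$ there is a unique $\lambda=\lambda_p$ such that $\{r<\lambda\}$ has a component $N$ which contains an essential loop and is conformally equivalent to $\mathbb B$. Let $\mu=\mu_p$ be the image of $\mu_*$ under the boundary values of a conformal map $\mathbb B\to N$. It is a probability measure on $\pr N\subset\{r=\lambda\}$, and:
\begin{enumerate}[label=(\roman*)]
\item $\lambda_p$ is continuous in $p$, and $\mu_p$ is weakly continuous in $p$;
\item $\lambda_p\ge\lambda_0$, where $\lambda_0>0$ depends only on $X$;
\item if $\phi$ is locally Lipschitz on $\hat\Sigma$, then $\int_N|\nabla\phi|^2\ge\Lambda\big(\mu(\phi^2)-\mu(\phi)^2\big)$;
\item if moreover $\phi$ vanishes on $\Sigma$, then $\mu(\phi^2)\le\int_N|\nabla\phi|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we work on $\Cyl$, identified with $\mathbb C^*$ by $e^{t+i\theta}$. The Beltrami coefficient of the induced metric vanishes on $\Cyl_L$ and is independent of $t$ on each end. It has supremum norm less than $1$ and depends continuously on $p$. By the Ahlfors--Bers theorem \cite{AB60}, the normalised uniformising map $\Psi_p:\Cyl\to\mathbb C^*$ is quasiconformal and depends continuously on $p$. Put $R_p=r\circ\Psi_p^{-1}$.

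The function $r^2$ is subharmonic and nonconstant in the interior of $\Sigma$, and strictly increasing along the rays of the cone. So the proper function $R_p$ has no local maximum, even a non-strict one. Consequently, any disk or annulus bounded by Jordan curves in $\{R_p<\lambda\}$ lies in that set. It follows that at most one component $D(p,\lambda)$ of $\{R_p<\lambda\}$ contains an essential loop, and that this component is doubly connected. Define $T(p,\lambda)$ by requiring $D(p,\lambda)$ to be conformal to $\Cyl_{T(p,\lambda)}$, and put $T(p,\lambda)=0$ if there is no such component.

We claim that $T$ is continuous. It is locally bounded. It is lower semicontinuous, because compact subannuli of $D(p,\lambda)$ persist under small changes of $(p,\lambda)$. Suppose then that $(p_j,\lambda_j)\to(p,\lambda)$ and $T(p_j,\lambda_j)\to T'>0$. Let $\Phi_j:\Cyl_{T(p_j,\lambda_j)}\to D(p_j,\lambda_j)$ be conformal maps preserving the order of the ends. Their images lie in a fixed compact subset of $\mathbb C^*$, so a subsequence converges locally uniformly to a holomorphic map $\Phi$ on $\Cyl_{T'}$. This map has winding number one, so it is nonconstant and hence injective. We have $R_p\circ\Phi\le\lambda$, and the inequality is strict since $\Phi$ is open. Thus $\Phi$ maps into $D(p,\lambda)$.

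The images of the $\Phi_j$ have bounded area, so the $\Phi_j$ are bounded in $W^{1,2}$. After rescaling $t$ to fix the domain, their boundary values converge in $L^2$ to those of $\Phi$. Therefore $R_p=\lambda$ at almost every boundary value of $\Phi$. Both complementary components of the image of $\Phi$ are nondegenerate continua, so every neighbourhood of a boundary point of the image has positive harmonic measure. Hence no such boundary point lies in $D(p,\lambda)$. This shows that $\Phi$ is onto $D(p,\lambda)$ and $T'=T(p,\lambda)$, which proves the claim.

Now $T(p,\lambda)$ vanishes for $\lambda\le\varepsilon$, is strictly increasing in $\lambda$ where it is positive, and tends to infinity with $\lambda$. So there is a unique $\lambda_p$ with $T(p,\lambda_p)=T_*$, and it is continuous in $p$. The measure $\mu_p$ does not depend on the choice of conformal map, and its continuity follows from the convergence of boundary values shown above. In the M\"obius case, $\iota$ induces an anticonformal involution of $\Cyl_{T_*}$ which exchanges the ends and has no fixed points. The only such involution is $\iota$ itself, so the construction descends to the quotient. This proves (i), and (iii) follows from Lemma \ref{lem:steklov} by conformal invariance.

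Retracting the cone along its rays does not increase $r$, so $N\cap\Sigma$ contains an essential loop. The images under $X$ of essential loops have diameter bounded below. Otherwise, a Hausdorff limit of such loops would be a nondegenerate continuum on which $X$ is constant, whereas $X$ is locally injective off a finite set. This gives (ii).

Finally, suppose that $\phi$ vanishes on $\Sigma$, and regard it as a function on $\Cyl_{T_*}$. It vanishes on an essential loop, hence somewhere on each segment $\{\theta=\mathrm{const}\}$. So $\phi(\pm T_*,\theta)^2\le2T_*\int\phi_t^2\,dt$ for almost every $\theta$, and $\mu(\phi^2)\le\frac{T_*}\pi\int_{\Cyl_{T_*}}|\nabla\phi|^2$. The last integral is at most $2\int_N|\nabla\phi|^2$, and $2T_*<\pi$. This gives (iv).
\end{proof}

\section{Proof of Theorems \ref{mobius} and \ref{annulus}}\label{sec:proof}

Let $\delta>0$ be small and take $\varepsilon=\delta^2$. Throughout this section, the constants $C$ and those implicit in $O(\cdot)$ are independent of $\delta$ and $p$.

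\subsection{The estimate follows from a good pole}
Given $p$, let $\lambda,N,\mu$ be as in Lemma \ref{lem:band}. For a scalar or vector valued function $\phi$, write
\[
E(\phi)=\int_N|\nabla\phi|^2,\qquad Q(\phi)=E(\phi)-\Lambda\,\mu(|\phi|^2).
\]
Applying Lemma \ref{lem:band}(iii) to each component gives
\begin{equation}\label{eq:Q}
Q(\phi)\ge-\Lambda\,|\mu(\phi)|^2 .
\end{equation}
Our test map is
\[
F:=\frac{Y}{\max(r,\lambda)}:\hat\Sigma\to\R^{n+1}.
\]

\begin{proposition}\label{prop:good}
Suppose that for all small $\delta$ there is a point $p$ for which
\begin{equation}\label{eq:good}
Q(F)\ge-C\sqrt\delta .
\end{equation}
Then $\vis(\Gamma)\ge\Lambda$.
\end{proposition}

\begin{proof}
On the support of $\mu$ we have $|F|=1$. So by Proposition \ref{prop:area},
\[
\Lambda+Q(F)=E(F)=2\lambda^{-2}|N|\le\vis(\Gamma).
\]
Now let $\delta\to0$.
\end{proof}

Let $\Pi:\R^{n+1}\to\R^n$ be the orthogonal projection, and put $d=\dist(p,\Gamma)$. The last coordinate of $F$ equals $\varepsilon/\max(r,\lambda)$ on $\Sigma$, and is at most $\varepsilon/|x-P|$ on the ray over $x\in\Gamma$. In particular,
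\begin{equation}\label{eq:last}
F-\Pi F=O(\delta)\qquad\text{if }d\ge\delta .
\end{equation}
So a zero of the vector field $p\mapsto\mu(\Pi F)$ gives \eqref{eq:good}, provided that $d\ge\delta$. It remains to correct this vector field near $\Gamma$.

\subsection{Construction of the correction}
In this subsection and the next we assume $d\le2\delta$. Orient $\Gamma$, and parametrise it by arclength as $\gamma(s)$, with $\gamma(0)$ the point nearest to $p$. Set
\[
e=\gamma'(0),\qquad w=\gamma(0)-P,\qquad\eta=w/|w| .
\]
Then $w\perp e$ and $0<|w|\le3\delta$. Let $\Omega\subset\hat\Sigma$ be the closed sector of the cone over the arc $I=\{|s|\le\sqrt\delta\}$. Its boundary $\pr\Omega$ consists of $I$ and two rays. Define $\psi(s)\in(0,\pi)$ by $\cot\psi=s/|w|$, and let $\varrho=(s^2+|w|^2)^{1/2}$.

On $I$ we have $\gamma(s)-P=se+w+O(s^2)$ and $\gamma'(s)=e+O(|s|)$. Hence $|\gamma(s)-P|=\varrho\,(1+O(|s|))$, and
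\begin{equation}\label{eq:u}
u=\cos\psi\,e+\sin\psi\,\eta+O(|s|),\qquad
|u'|=\frac{\sin\psi+O(|s|)}{|\gamma(s)-P|}=|\psi'|+O(1).
\end{equation}
At the endpoints of $I$ we have $\sin\psi\le3\sqrt\delta$.

Decompose $F$ along the axis $e$, by writing
\[
F=g\,e+F^\perp,\qquad F^\perp\perp e,\qquad\rho=|F^\perp| .
\]
On $I$ we have $|F|\le C\sqrt\delta/\lambda_0$, and on the two bounding rays we have $\rho\le C\sqrt\delta$ by \eqref{eq:u}. So we may fix $\kappa=C_1\sqrt\delta$, with $C_1$ independent of $\delta$ and $p$, such that $\rho\le\kappa$ on $\pr\Omega$. We can therefore cut $F^\perp$ along $\pr\Omega$.

\begin{definition}[of the folded map]
Let
\[
f=(\rho-\kappa)_+\,\mathbf 1_\Omega,\qquad
h=\Big(1-\frac\kappa\rho\Big)_+F^\perp\,\mathbf 1_{\hat\Sigma\setminus\Omega},\qquad
k=f-|h|,\qquad z=g+ik .
\]
\end{definition}

These functions are locally Lipschitz on $\hat\Sigma$, and are jointly continuous in $p$ and the point of $\hat\Sigma$. Let $D\subset\mathbb C$ be the unit disk, and $D^\pm$ its upper and lower halves. The map $z$ sends $\Omega$ into $\overline{D^+}$ and $\hat\Sigma\setminus\Omega$ into $\overline{D^-}$. It omits $\pm i$, and $|F|-\kappa\le|z|\le|F|$. Since $v\mapsto(1-\kappa/|v|)_+v$ is $1$-Lipschitz, almost everywhere we have
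\begin{equation}\label{eq:grad}
|\nabla z|^2\le|\nabla g|^2+|\nabla f|^2+|\nabla h|^2\le|\nabla F|^2 .
\end{equation}
By \eqref{eq:u}, $F^\perp=f\eta+h+O(\sqrt\delta)$. Moreover, $\Gamma\setminus I$ has distance at least $\sqrt\delta/2$ from $p$ when $\delta$ is small, so the last coordinate of $h$ is $O(\delta^{3/2})$. Hence
\begin{equation}\label{eq:normal}
\Pi F^\perp=f\,\Pi\eta+h+O(\sqrt\delta).
\end{equation}

The correction will use the automorphisms of $D$ given by
\[
m_a(\zeta)=\frac{\zeta-ia}{1+ia\zeta},\qquad0\le a<1 .
\]
They satisfy
\begin{equation}\label{eq:flow}
\pr_am_a=-i\,\frac{1+m_a^2}{1-a^2},\qquad
|m_a'(\zeta)|=\frac{1-a^2}{|1+ia\zeta|^2}\le1\quad\text{for }\zeta\in\overline{D^-}.
\end{equation}
Thus $m_a$ is the flow of a conformal Killing field from $i$ to $-i$, and it contracts the lower half-disk.

\subsection{Properties of the correction}
We first show that the sector fills the upper half-disk once, and that the rest of $N$ covers the lower half-disk.

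\begin{lemma}\label{lem:sector}
Suppose that $\Omega\cap N\ne\emptyset$, and that $\delta$ is small. Then for each Lipschitz function $\omega$ on $\overline D$,
\begin{equation}\label{eq:sector}
\int_{\Omega\cap N}\omega(z)\,|\nabla F|^2=2\int_{D^+}\omega+O(\sqrt\delta),
\end{equation}
where the implicit constant depends on the Lipschitz norm of $\omega$. Moreover, $z(N\setminus\Omega)$ contains $D^-\cap\{|\zeta|<1-\kappa\}$.
\end{lemma}

\begin{proof}
On $I$ we have $r\le C\sqrt\delta<\lambda_0$. So $\Omega\cap\{r<\lambda\}$ is connected, and therefore equals $\Omega\cap N$. Use coordinates $s$ and $R=r/\lambda$ on this set. The map $Re^{i\psi(s)}$ is a homeomorphism onto a subset of $D^+$ which omits only points within $O(\sqrt\delta)$ of the real axis. By \eqref{eq:u}, $z=Re^{i\psi}+O(\sqrt\delta)$ and
\[
|\nabla F|^2\,dA=2R\,|u'|\,dR\,ds=2R\,\big(|\psi'|+O(1)\big)\,dR\,ds .
\]
As $I$ has length $2\sqrt\delta$, this gives \eqref{eq:sector}.

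Since $|z|\ge1-\kappa$ on $\pr N$, the map $z|_N$ is proper over the disk $\{|\zeta|<1-\kappa\}$, and has a well-defined degree modulo $2$ there. All preimages of $i/2$ lie in $\Omega$, where $z$ is uniformly close to the homeomorphism $Re^{i\psi}$. So the degree is $1$, and every point of this disk is attained. Points of $D^-$ can only be attained outside $\Omega$.
\end{proof}

\begin{lemma}\label{lem:a}
There is $a_0<1$, independent of $p$ and of small $\delta$, and a continuous function $a=a(p)\in[0,a_0]$ with the following properties:
\begin{enumerate}
\item[(A1)] If $\mu(k)\le0$, then $a=0$. If $\mu(k)>0$, then $a>0$ and $\Im\mu(m_a(z))=0$.
\item[(A2)] $|\mu(m_a(z))-\mu(z)|^2\le C\max(\mu(k),0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|m|\le1$ we have $\Re(1+m^2)\ge\frac12|1+m^2|^2$. So by \eqref{eq:flow}, and because $z$ omits $\pm i$, the function $J(a)=\Im\mu(m_a(z))$ is strictly decreasing. It is jointly continuous in $(a,p)$, and $J(0)=\mu(k)$.

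A point has zero capacity in the plane. So we may fix a smooth function $\beta$ on $\overline D$ which vanishes on $\overline{D^-}$, equals $1$ on a neighbourhood $U$ of $i$, and has $\int_D|\nabla\beta|^2\le1/16$. The function $\beta(z)$ vanishes on $\Sigma$ and outside $\Omega$. Lemma \ref{lem:band}(iv), \eqref{eq:grad} and \eqref{eq:sector} give
\[
\mu(\{z\in U\})\le E(\beta(z))\le\int_{\Omega\cap N}|\nabla\beta|^2(z)\,|\nabla F|^2\le\tfrac18+O(\sqrt\delta)\le\tfrac14 .
\]
As $a\to1$, the maps $m_a$ converge to $-i$ uniformly on $\overline D\setminus U$. Choose $a_0$ so that $\Im m_{a_0}\le-\frac12$ there. Then $J(a_0)\le\frac14-\frac38<0$. Hence (A1) determines $a(p)\in[0,a_0)$ uniquely, and $a(p)$ is continuous.

By \eqref{eq:flow} and the Cauchy--Schwarz inequality,
\[
|m_a(\zeta)-\zeta|^2\le\int_0^a\frac{d\alpha}{1-\alpha^2}\int_0^a\frac{|1+m_\alpha(\zeta)^2|^2}{1-\alpha^2}\,d\alpha
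\le2\tanh^{-1}(a_0)\,\Im\big(\zeta-m_a(\zeta)\big).
\]
Putting $\zeta=z$ and integrating against $\mu$ gives (A2).
\end{proof}

The essential point is that the correction does not increase the energy.

\begin{lemma}\label{lem:energy}
If $a=a(p)>0$, then $Q(F)\ge Q(m_a(z))-O(\sqrt\delta)$.
\end{lemma}

\begin{proof}
Since $\mu(k)>0$, the function $f$ is positive somewhere on $\pr N$, so $\Omega\cap N\neq\emptyset$. Let $\omega=|m_a'|^2$. Its Lipschitz norm is bounded in terms of $a_0$. By \eqref{eq:grad},
\begin{align*}
E(m_a(z))&=\int_N\omega(z)|\nabla z|^2\\
&\le E(F)+\int_{\Omega\cap N}(\omega(z)-1)|\nabla F|^2-\int_{N\setminus\Omega}(1-\omega(z))|\nabla z|^2 .
\end{align*}
By \eqref{eq:sector}, the first integral on the last line is $2\int_{D^+}(\omega-1)+O(\sqrt\delta)$. In the second, $1-\omega(z)\ge0$ by \eqref{eq:flow}, and $|\nabla z|^2$ is at least twice the absolute Jacobian of $z$. So by the area formula and Lemma \ref{lem:sector}, the second integral is at least $2\int_{D^-}(1-\omega)-O(\sqrt\delta)$. Since $m_a$ is an automorphism of $D$, we have $\int_D(\omega-1)=0$. Therefore $E(m_a(z))\le E(F)+O(\sqrt\delta)$.

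On the support of $\mu$ we have $|z|\ge1-\kappa$, so $|m_a(z)|^2=|F|^2-O(\sqrt\delta)$ there. The result follows.
\end{proof}

When $a=0$, we use instead that $f$ and $h$ have disjoint supports.

\begin{lemma}\label{lem:disjoint}
Suppose that $\mu(k)\le0$, $\mu(g)=0$ and $\mu(\Pi F^\perp)=0$. Then $Q(F)\ge-O(\sqrt\delta)$.
\end{lemma}

\begin{proof}
On the support of $\mu$ we have $g^2+f^2+|h|^2=|z|^2\ge1-2\kappa$. So \eqref{eq:grad} gives
\[
Q(F)\ge Q(g)+Q(f)+Q(h)-O(\sqrt\delta),
\]
and $Q(g)\ge0$ by \eqref{eq:Q}.

Suppose first that $Q(f)\ge0$. By \eqref{eq:normal}, $\mu(f\,\Pi\eta+h)=O(\sqrt\delta)$. Since $|\Pi\eta|\le1$, \eqref{eq:Q} gives
\[
Q(f)+Q(h)\ge|\Pi\eta|^2Q(f)+Q(h)=Q(f\,\Pi\eta+h)\ge-O(\delta).
\]
Suppose instead that $Q(f)<0$. Then $\mu(f)>0$, and $\tau:=\mu(|h|)/\mu(f)\ge1$ because $\mu(k)\le0$. The function $\tau f-|h|$ has mean zero, and $Q(|h|)\le Q(h)$. So by \eqref{eq:Q},
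\[
Q(f)+Q(h)\ge\tau^2Q(f)+Q(|h|)=Q(\tau f-|h|)\ge0 .\qedhere
\]
\end{proof}

\subsection{Visual length estimates}

\begin{proof}[Proof of the inequalities in Theorems \ref{mobius} and \ref{annulus}]
Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=1$ on $[0,\delta]$ and $\chi=0$ on $[2\delta,\infty)$. Define a vector field on $\R^n$ by
\[
b(p)=\mu(\Pi F)+\chi(d)\,\Re\big(\mu(m_a(z))-\mu(z)\big)\,e ,
\]
where the second term is omitted when $d>2\delta$. It is continuous by Lemmas \ref{lem:band} and \ref{lem:a}.

At each point of $\hat\Sigma$, the vector $\Pi F$ is a positive multiple of $x-p$ for some $x\in X(\Sigma)$. So $\langle b(p),p\rangle<0$ when $|p|$ is large, and Brouwer's theorem provides a point $p$ with $b(p)=0$. By Proposition \ref{prop:good}, it suffices to check \eqref{eq:good} at this point.

If $d\ge2\delta$, then $\mu(F)=O(\delta)$ by \eqref{eq:last}, and \eqref{eq:good} follows from \eqref{eq:Q}. If $d<2\delta$, then the component of $b(p)$ orthogonal to $e$ gives $\mu(\Pi F^\perp)=0$, and there are two cases.

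Suppose that $\delta\le d<2\delta$. Then $|\Pi\eta|=d\,(d^2+\delta^4)^{-1/2}\ge1-\delta^2$. By \eqref{eq:normal},
\[
\mu(f)\le|\mu(h)|+O(\sqrt\delta)\le\mu(|h|)+O(\sqrt\delta),
\]
that is, $\mu(k)\le O(\sqrt\delta)$. By (A2), the second term of $b(p)$ is $O(\delta^{1/4})$. Together with \eqref{eq:last}, this gives $\mu(F)=O(\delta^{1/4})$, and \eqref{eq:good} again follows from \eqref{eq:Q}.

Suppose finally that $d<\delta$. The component of $b(p)$ along $e$ gives $\Re\mu(m_a(z))=0$. If $\mu(k)>0$, then $\mu(m_a(z))=0$ by (A1), so \eqref{eq:good} follows from \eqref{eq:Q} and Lemma \ref{lem:energy}. If $\mu(k)\le0$, then $a=0$ and $\mu(g)=0$, so \eqref{eq:good} follows from Lemma \ref{lem:disjoint}.
\end{proof}

\section{The critical catenoid and the critical M\"obius band}\label{sec:examples}

The critical catenoid is, up to scale, the map $X=(\cosh t\,e^{i\theta},t)$ on $\overline{\Cyl_{T_0}}$. The next proposition completes the proof of Theorem \ref{annulus}.

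\begin{proposition}
The boundary $\Gamma$ of the critical catenoid has $\vis(\Gamma)=4\pi/T_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lift} we may take $n=3$. Consider first a horizontal circle of radius $R$, and a point at height $H\ne0$ above its plane and at distance $l$ from its axis. Put $\varphi(x)=x/\sqrt{x^2+H^2}$. A uniformly random plane through the point meets the plane of the circle in a line. This line has a uniform normal angle $\vartheta$, and its signed distance $x$ from the foot of the point is independent of $\vartheta$, with $\varphi(x)$ uniform in $[-1,1]$. By Crofton's formula, the radial projection of the circle has length
\[
\frac12\int_0^{2\pi}\big(\varphi(l\cos\vartheta+R)-\varphi(l\cos\vartheta-R)\big)\,d\vartheta\le2\pi\varphi(R),
\]
where we used that $\varphi'$ is even and decreasing in $|x|$. Equality holds when $l=0$, and the bound extends to $H=0$ by continuity.

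Now let $R=\cosh T_0$. It follows that for a point $p$ at height $x$,
\[
\vis(\Gamma,p)\le2\pi R\,\big(U_+^{-1/2}+U_-^{-1/2}\big),\qquad U_\pm=R^2+(x\pm T_0)^2,
\]
with equality on the axis. Put $M=R^2+T_0^2$ and $V=U_+U_-$. Since $R/T_0=\sinh T_0>\sqrt2$, we have $R^2-T_0^2\ge M/3$, and so
\[
V=M^2+2(R^2-T_0^2)x^2+x^4\ge M^2+\tfrac23Mx^2 .
\]
Using $2\sqrt V\le M+V/M$, we obtain
\[
\big(U_+^{-1/2}+U_-^{-1/2}\big)^2=\frac{2M+2x^2+2\sqrt V}{V}\le\frac{3M+2x^2}{V}+\frac1M\le\frac4M .
\]
The supremum is therefore attained at the origin, where it equals $4\pi R/\sqrt M=4\pi\tanh T_0=4\pi/T_0$.
\end{proof}

\begin{remark}
The critical M\"obius band of \cite{FS16} is the minimal surface
\[
X=(2\sinh t\,e^{i\theta},\ \cosh2t\,e^{2i\theta})\in\R^4,\qquad|t|\le\tanh^{-1}(1/\sqrt3).
\]
Its boundary is the curve $\gamma=(\sqrt2\,e^{i\theta},2e^{2i\theta})$, which has $|\gamma|^2=6$, $|\gamma_\theta|^2=18$ and $|\gamma_{\theta\theta}|^2=66$. Hence
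\[
\vis(\Gamma,0)=2\sqrt3\,\pi,\qquad\tc(\Gamma)=2\sqrt{11/3}\,\pi .
\]
The second value is the upper bound quoted in the introduction. The first suggests that Theorem \ref{mobius} is sharp for $n\ge4$, but we have not proved that $\vis(\Gamma,p)$ is largest at $p=0$.
\end{remark}

\section{Other topological types}\label{sec:other}

The topology of $\Sigma$ entered the proof through Lemma \ref{lem:band}. For an annulus or a M\"obius band, a sublevel set of $r$ has at most one component which is not a disk. This component is described by a single modulus, which must pass through the critical value. On a more complicated surface a second loop may appear before the first has reached the critical modulus, and we do not know how to choose a measure with property (iii) that varies continuously with the pole. We nevertheless expect the annulus to be the extremal case.

\begin{conjecture}
Let $\Sigma$ be a compact connected minimal surface in $\R^n$ with smooth embedded boundary $\Gamma$. If $\vis(\Gamma)<4\pi/T_0$, then $\Sigma$ is a disk.
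\end{conjecture}

If the conjecture of Ekholm, White and Wienholtz is true, then for a single boundary curve with total curvature below $4\pi$ only M\"obius bands need to be considered. Theorem \ref{total-curvature} would then show that, in every codimension, a curve with $\tc(\Gamma)<2\sqrt3\,\pi$ bounds no minimal surface other than a disk.

\end{document}
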